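# Admissible lengths of the one-dimensional Poincaré crystal

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we study how the existence of a Poincaré crystal, a lattice quantum theory with exact discrete Lorentz symmetry, depends on the number $N$ of sites. The admissible lengths were known only from a computer enumeration for $N\le100$ and the smallest boost generator $\gamma=2$. For every integer generator we prove a descent theorem that removes prime factors from $N$. It leads to a necessary and sufficient criterion for a large explicit class of lengths, reduces every length to a core, and recovers the enumeration by hand. We then prove that the number of admissible lengths up to $X$ is asymptotic to $C_\gamma X/\sqrt{\log X}$ with $C_\gamma>0$. Finally, every Lorentz-invariant dispersion relation reaches a group velocity of at least $\sqrt{N+1}-\gamma$ sites per period. This bound is sharp, and at fixed $\gamma$ it excludes short-range models on long chains.

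## I. Introduction

Programmable optical lattices make it natural to ask which spacetime symmetries a lattice model can possess exactly. Translations, rotations and time reversal are routine. Boosts are harder, because they mix the lattice spacing with the driving period. A spacetime Bravais lattice can nevertheless be invariant under a cyclic group of boosts [1,2], and quasiperiodic point sets with Lorentzian symmetry have been built more recently [3].

Wang [4] developed the quantum theory with this symmetry on a ring of $N$ sites and named it the Poincaré crystal. Such a theory exists exactly when a congruence modulo $N$ has a solution. For the smallest generator, a computer search found 28 lengths between 2 and 100. Ref. [4] left open how to decide existence for general $N$, and whether longer chains or larger generators allow more easily realized hopping. A cold-atom simulation of the case $N=33$ was later proposed [5], but we know of no progress on either question.

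On a finite ring the boost acts as a cat map. The orbits of cat maps were classified by Percival and Vivaldi [6] through the splitting of primes in a quadratic field (see also Ref. [7]), and we use their language. Bumby [8] determined when a single second-order recurrence is uniformly distributed modulo $N$. The present problem is different, since it asks for a union of orbits that contains each momentum exactly once.

In this paper, we approach the problem by counting the fixed points of a boost among states with a common momentum residue. We obtain three results for every integer generator: an existence criterion, an asymptotic formula for the number of admissible lengths, and a sharp lower bound on the hopping. The last two hold without any condition on $N$. The criterion does not cover every length, and we state its exceptions explicitly.

Sec. II recalls the congruence and fixes the notation. Sec. III derives the existence conditions, and Sec. IV specializes them to the smallest generator. The admissible lengths are counted in Sec. V. Sec. VI treats the Hamiltonians, and Sec. VII is a summary. The longer calculations are in the appendices.

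## II. Discrete boosts on a finite chain

We work in the setting of Ref. [4]. The ring has one state per site, lattice constant $a$ and driving period $T$, and its momentum grid contains zero. The generator $\gamma\ge2$ is an integer, and $D=\gamma^2-1$ is never a square. In units of $2\pi/(NT)$ and $2\pi/(Na)$, the quasi-energy $E$ and quasi-momentum $k$ are residues modulo $N$. The elementary boost is

$$E'\equiv\gamma E+Dk,\qquad k'\equiv E+\gamma k \pmod N. \tag{1}$$

A Poincaré crystal is specified by a dispersion relation $k\mapsto E_k$ whose graph is invariant under Eq. (1). We call this graph a *band*, and we call $N$ *admissible* if a band of length $N$ exists.

Let us combine the two variables into $w=E+k\sqrt D$ in the ring $R_N=\mathbb Z[\sqrt D]/(N)$, and write $k(w)$ for the momentum. Then Eq. (1) is multiplication by $\lambda=\gamma+\sqrt D$. The powers $\lambda^j=\gamma(j)+\zeta(j)\sqrt D$ define the integer sequences of Ref. [4], and

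$$\lambda^{2j}-1=2\zeta(j)\sqrt D\,\lambda^j. \tag{2}$$

We denote the order of $\lambda$ in $R_N$ by $\tau(N)$, and the exponent of a prime $p$ in an integer by $\nu_p$.

A prime $p\nmid2D$ is *split* if the Legendre symbol $\chi(p)=(D/p)$ equals $1$, and *inert* if it equals $-1$. For inert $p$, the ring $R_p$ is a field. For split $p$, it is $\mathbb F_p\times\mathbb F_p$, with $\lambda=(\mu,\mu^{-1})$. In both cases $\lambda^e-1$ is either zero or invertible modulo $p$. Since $\lambda^p\equiv\lambda^{\chi(p)}$, we have

$$p\equiv\chi(p)\pmod{\tau(p)}. \tag{3}$$

The *rank* $\rho(p)$ is the order of $\lambda^2$ modulo $p$. By Eqs. (2) and (3),

$$p\mid\zeta(j)\iff\rho(p)\mid j,\qquad 2\le\rho(p)\le\frac{p+1}{2}. \tag{4}$$

Two constructions are immediate. The sawtooth relation $E_k=\sigma k$ is a band exactly when $\sigma^2\equiv D\pmod N$. Also, the Chinese remainder theorem combines two bands of coprime lengths into one. Therefore an admissible length stays admissible when it is multiplied by a split prime that does not divide it.

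## III. Existence conditions

### A. How to shorten a crystal

We begin with a way to extract a shorter band from a longer one.

**Lemma 1.** *Let $N=N_0N_1$ with coprime factors, and let $\ell\nmid N_1$ be a prime. Suppose that a power $g$ of $\lambda$ satisfies $g\equiv1\pmod{N_0}$ and $g^\ell\equiv1\pmod{N_1}$, and that $g-1$ is invertible modulo $N_1$. If $S$ is a band of length $N$, then $N_1\equiv1\pmod\ell$, and the points of $S$ that vanish modulo $N_1$ reduce to a band of length $N_0$.*

*Proof.* Consider the $N_1$ points of $S$ whose momentum has a given residue modulo $N_0$. The boost $g$ permutes them in orbits of length $1$ or $\ell$, so at least one of them is fixed. The fixed points of $g$ are exactly the points that vanish modulo $N_1$. A fixed point in our set thus has a prescribed momentum modulo both $N_0$ and $N_1$, and it is unique. Hence $N_1\equiv1\pmod\ell$. Together, the fixed points form a $\lambda$-invariant set that contains each momentum modulo $N_0$ once. ∎

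To iterate the lemma, we write

$$N=sr,\qquad r\text{ squarefree},\qquad\gcd(r,2Ds)=1. \tag{5}$$

Let $r_e$ be the product of the primes $p\mid r$ with $\tau(p)\mid e$. The *index* of a prime $p\mid r$ is $\rho(p)/\gcd(\rho(p),\tau(s))$. Two inert prime factors of $r$ are *twins* if they have the same index and this index exceeds $1$.

**Theorem 1.** *Let $N=sr$ be admissible.*

*(a) The length $sr_e$ is admissible for every multiple $e$ of $\tau(s)$.*

*(b) For each $j>1$, the number of inert prime factors of $r$ with index $j$ is even.*

*Proof.* (a) The claim is trivial when $\tau(N)\mid e$. It therefore suffices to pass from $e\ell$ to $e$ for a prime $\ell$. Every prime factor $p$ of $r_{e\ell}/r_e$ has $\ell\mid\tau(p)$, so $p\equiv\chi(p)\pmod\ell$ by Eq. (3). Lemma 1 applies with $N_0=sr_e$, $N_1=r_{e\ell}/r_e$ and $g=\lambda^e$. It proves (a), and it also gives

$$r_{e\ell}/r_e\equiv1\pmod\ell. \tag{6}$$

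(b) Put $h=\tau(s)$, and let $I(j)$ count the inert primes $p\mid r$ whose index divides $j$. These are the inert primes with $\tau(p)\mid2hj$. For an odd prime $\ell$, Eq. (6) with $e=2hj$ reads $(-1)^{I(j\ell)-I(j)}\equiv1\pmod\ell$. So $I(j\ell)-I(j)$ is even.

For $\ell=2$, put $e=hj$ and take a band of length $sr_{4e}$. The boost $\lambda^e$ permutes the $r_{4e}/r_e$ points with a given momentum modulo $sr_e$. By Lemma 1, exactly $r_{2e}/r_e$ of them are fixed by $\lambda^{2e}$. The others lie in orbits of length four, so $r_{4e}/r_{2e}\equiv1\pmod4$. Each prime factor $p$ of this quotient has $4\mid\tau(p)$, and hence $p\equiv\chi(p)\pmod4$. So $I(2j)-I(j)$ is even as well.

It follows that $I(j)\equiv I(1)\pmod 2$ for all $j$. By Möbius inversion, the number of inert primes with index exactly $j$ is even when $j>1$. ∎

### B. How to lengthen a crystal

Inert primes of index $1$ escape Theorem 1(b). We next show that they can really occur.

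Call $s$ *cyclic* if $\tau(s)=s$ and $\zeta(0),\dots,\zeta(s-1)$ are distinct modulo $s$. In this case the single orbit $\{\lambda^j\}$ is a band. Appendix A shows that the following lengths are cyclic:

- every odd $s$ whose prime factors divide $\gamma-1$, including $s=1$;
- every $s\equiv2\pmod4$ whose odd prime factors divide $D$.

In both cases, if $9\mid s$ we also require $D\not\equiv6\pmod9$.

Let $s$ be cyclic, and let $n$ be a divisor of $\zeta(s)$ prime to $2Ds$. For a prime $p\mid n$, the equation $k(\lambda^j\xi)=0$ describes a line through the origin of $R_p$. This line depends only on $j$ modulo $\rho(p)$. By Eq. (4), these lines do not exhaust the $p+1$ lines through the origin. We can therefore choose $\xi\in R_n$ such that $k(\lambda^j\xi)$ is invertible modulo $n$ for all $j$. Now put

$$S=\{(\lambda^j,\;x\lambda^j\xi):0\le j<s,\ x\in\mathbb Z_n\}\subset R_s\times R_n=R_{sn}. \tag{7}$$

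This set is invariant, because $\lambda^s$ equals $1$ modulo $s$ and equals the invertible integer $\gamma(s)$ modulo $n$. The momentum modulo $s$ determines $j$, and the momentum modulo $n$ then determines $x$. Hence $S$ is a band of length $sn$.

### C. The criterion

The obstruction and the construction match.

**Theorem 2.** *Let $N=sr$ as in Eq. (5), with $s$ cyclic and with no twins in $r$. Then $N$ is admissible if and only if every inert prime factor of $r$ divides $\zeta(s)$.*

*Proof.* Since $\tau(s)=s$, Eq. (4) shows that a prime has index $1$ exactly when it divides $\zeta(s)$. Necessity is then Theorem 1(b). For sufficiency, use Eq. (7) with $n$ the product of the inert prime factors of $r$, and multiply by the split ones. ∎

We add three remarks.

(i) The choice $s=\gcd(N,2D)$ is cyclic for every squarefree $N$ that is even or prime to $\gamma+1$. The theorem decides all such $N$ without twins.

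(ii) A prime $N$ is admissible if and only if $D$ is a square modulo $N$.

(iii) The exclusion of twins cannot be dropped. For $\gamma=N=21$, the primes $3$ and $7$ are inert of rank $2$, and the boost is $(E,k)\mapsto(-k,E)$. The origin and the orbits of $(2i,2i-1)$ for $1\le i\le5$ form a band. So $21$ is admissible although neither $3$ nor $7$ is.

Repeated inert factors can be excluded by a similar count.

**Lemma 2.** *Let $N=N_0p^\alpha$, where $\alpha\ge1$ and $p\nmid N_0$ is inert with $\tau(p^2)\ne\tau(p)$. Suppose that $N_0\mid\zeta(e)$ for some $e$ divisible by neither $p$ nor $\rho(p)$. Then $N$ is not admissible. In particular, $p^\alpha$ is not admissible.*

*Proof.* The boost $g=\lambda^e$ is an integer modulo $N_0$. It therefore permutes the $p^\alpha$ points of a band whose momentum is divisible by $N_0$. Reduce these points modulo $p^\alpha$, where their momenta are still distinct.

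Let $d$ be the order of $g$ modulo $p$. Then $d\ge3$ and $p\equiv-1\pmod d$. Every nonzero point has a $g$-orbit of length divisible by $d$. Since $d\nmid p^\alpha$, the origin is one of our points.

The hypotheses give $g^d=1+p\eta$ with $\eta$ invertible. So the order of $g^d$ is a power of $p$, and its fixed points are the multiples of $p^{\alpha-1}$. The number of these among our points is positive, divisible by $p$ and at most $p$. They thus form a $g$-invariant set of exactly $p$ points containing the origin. This forces $p\equiv1\pmod d$, a contradiction. ∎

## IV. The case $\gamma=2$

Here $D=3$. The split primes are $p\equiv\pm1\pmod{12}$, and the inert primes are $p\equiv\pm5\pmod{12}$. We will use

$$\zeta(1),\dots,\zeta(6)=1,\,4,\,15,\,56,\,209,\,780,\qquad\zeta(9)=3^2\cdot5\cdot17\cdot53.$$

For this generator we can treat arbitrary powers of $2$ and $3$.

**Theorem 3.** *Let $\gamma=2$. No multiple of $4$ is admissible. If $N=2^\alpha3^\beta r$, where $r$ is squarefree, prime to $6$ and without twins, then $N$ is admissible if and only if one of the following holds:*

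*(i) $\alpha\le1$, $\beta\le1$, and all prime factors of $r$ are split;*

*(ii) $\alpha=1$, $\beta\ge1$, and all inert prime factors of $r$ divide $\zeta(2\cdot3^\beta)$.*

*Proof.* Multiples of $4$ are excluded in Appendix B. The lengths $s=1$ and $s=2\cdot3^\beta$ with $\beta\ge0$ are cyclic, so Theorem 2 settles these cases.

There remains $\alpha=0$ with $\beta\ge1$. Appendix B shows that admissibility then forces $\beta=1$ and $5\nmid r$. Since $\tau(3)=6$, Theorem 1(b) requires every inert prime factor of $r$ to divide $\zeta(6)=780$. The only such prime is $5$, so all prime factors of $r$ are split. Conversely, these lengths carry a sawtooth band. ∎

Let us compare this with Ref. [4]. The primes $5,7,17,19$ have ranks $3,4,9,5$, so no twins occur for $N\le100$. Theorem 3 then decides every such $N$ except $25,49,50,75,98$.

Lemma 2 with $e=2$ excludes $25,49,50$ and $98$, because $\lambda^3-1=25+15\sqrt3\not\equiv0\pmod{25}$ and $\lambda^8-1=112\sqrt3\,\lambda^4\not\equiv0\pmod{49}$. Lemma 1 with $g=\lambda^{15}$ and $\ell=2$ reduces $75$ to $25$. The surviving lengths are the following.

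| Origin | Lengths $2\le N\le100$ |
|---|---|
| Split primes | 11, 13, 23, 37, 47, 59, 61, 71, 73, 83, 97 |
| Other lengths in case (i) | 2, 3, 6, 22, 26, 33, 39, 46, 66, 69, 74, 78, 94 |
| Case (ii) only | 18, 30, 54, 90 |

These are exactly the 28 lengths found by computer in Ref. [4]. The last row carries no sawtooth band, and it continues indefinitely. For example, it contains every $2\cdot3^\beta$ with $\beta\ge2$, as well as $306=18\cdot17$ and $954=18\cdot53$.

## V. The number of admissible lengths

We now let $\gamma$ and $N$ be arbitrary and make the smallest choice of $s$ in Eq. (5). Thus $s$ is the product of the prime powers $p^{\nu_p(N)}$ for which $p\mid2D$ or $p^2\mid N$. Let $u$ be the product of the inert prime factors of $r$, and put $b=su$. The *core* of $N$ is

$$c=s\,r_{\tau(b)}. \tag{8}$$

It is a multiple of $b$, and $\tau(c)=\tau(b)$. The quotient $N/c$ is a product of distinct split primes not dividing $c$. Theorem 1(a) and the constructions of Sec. II therefore show that *$N$ is admissible if and only if its core is admissible.*

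Let $Q(c)$ be the set of split primes $q$ with $\tau(q)\mid\tau(c)$. It is finite, since its members divide $\zeta(\tau(c))$, and it contains every split prime factor of $c$. The lengths with core $c$ are precisely the products $cm$, where $m$ is squarefree and all its prime factors are split and lie outside $Q(c)$.

For a finite set $Q$ of split primes, let $M_Q(Y)$ count the squarefree $m\le Y$ built from split primes outside $Q$. The classical Landau–Selberg–Delange method [9] gives

$$M_Q(Y)\sim\kappa\prod_{q\in Q}\Big(1+\frac1q\Big)^{-1}\frac{Y}{\sqrt{\log Y}},\qquad
\kappa=\lim_{x\to1^+}\sqrt{\frac{x-1}{\pi}}\prod_{q\text{ split}}(1+q^{-x})>0. \tag{9}$$

It applies because the square of the last product equals the Riemann zeta function, times the $L$-function of the nonprincipal character $\chi$, times an Euler product that converges absolutely for $\operatorname{Re}x>1/2$.

**Theorem 4.** *For every integer $\gamma\ge2$, the number $A(X)$ of admissible lengths $N\le X$ satisfies*

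$$A(X)\sim C_\gamma\frac{X}{\sqrt{\log X}},\qquad
C_\gamma=\kappa\sum_c\frac1c\prod_{q\in Q(c)}\Big(1+\frac1q\Big)^{-1}. \tag{10}$$

*The sum runs over the admissible cores, and $0<C_\gamma<\infty$.*

*Proof.* Let $\mathcal B$ be the set of all $b=su$ that satisfy the parity condition of Theorem 1(b). Every admissible length has $b\in\mathcal B$. Appendix C shows that this set is very sparse:

$$\sum_{b\in\mathcal B}\frac{1+\log b}{b}<\infty. \tag{11}$$

Let $A_b(X)$ count the admissible $N\le X$ with a given $b$. Only finitely many cores belong to each $b$. By Eq. (9), $A_b(X)\sqrt{\log X}/X$ tends to their contribution to $C_\gamma$.

For $b\le X$, we have $\log(2X)\le2(1+\log b)\log(2X/b)$. With constants $K,K'$ depending only on $\gamma$, this gives

$$A_b(X)\le M_\emptyset(X/b)\le\frac{KX}{b\sqrt{\log(2X/b)}}\le K'\,\frac{1+\log b}{b}\,\frac{X}{\sqrt{\log X}}.$$

By Eq. (11), dominated convergence applies to the sum over $b$, and Eq. (10) follows. The core $c=1$ shows that $C_\gamma\ge\kappa$. ∎

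The admissible lengths thus have density zero, and finitely many cores account for all but an arbitrarily small fraction of them. Each core can be tested by a finite search. For $\gamma=2$, the core $18$ shows that a positive proportion of admissible lengths carry no sawtooth band.

## VI. The hopping range

The examples of Ref. [4] need long-range hopping. We show that this cannot be avoided on long chains. Let $v$ be the largest distance of $E_{k+1}-E_k$ from a multiple of $N$. It is the maximal discrete group velocity, measured in sites per period.

**Theorem 5.** *Every band satisfies $v\ge\sqrt{N+1}-\gamma$.*

*Proof.* Lift the dispersion relation to integers $\epsilon_k$, $k\in\mathbb Z$, such that $|\epsilon_{k+1}-\epsilon_k|\le v$ and $\epsilon_{k+N}=\epsilon_k+\omega N$ for an integer winding number $\omega$. Put $F(k)=\epsilon_k+\gamma k$. By Eq. (1),

$$\Phi(k)=\epsilon_{F(k)}-\gamma\epsilon_k-Dk$$

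is always a multiple of $N$. It is not constant, because

$$\Phi(k+N)-\Phi(k)=N[\omega(\omega+\gamma)-\gamma\omega-D]=N(\omega^2-D)\ne0.$$

So some step of $\Phi$ has size at least $N$. Since $|F(k+1)-F(k)|\le v+\gamma$, every step has size at most $v(v+\gamma)+\gamma v+D=(v+\gamma)^2-1$. ∎

The theorem is a quantitative lattice counterpart of the fact that a proper closed invariant set of a cat map contains no smooth arc [10]. Equality holds for the flat band at $N=D$. At fixed $\gamma$, the sawtooth bands with $N=\sigma^2-D$ have $v\le\sqrt{N+D}$, so the leading term $\sqrt N$ is optimal.

The bound constrains any drive. Let a single-particle Hamiltonian $H(t)$ with matrix elements $J_{nn'}(t)$ generate the evolution $U(t)$, and suppose that $U(T)$ is the one-period evolution of a band. We do not assume that $H(t)$ is translation invariant. Then

$$\int_0^T\max_n\sum_{n'}\operatorname{dist}(n,n')\,|J_{nn'}(t)|\,dt\;\ge\;v\;\ge\;\sqrt{N+1}-\gamma, \tag{12}$$

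where the distance is measured along the ring.

To see this, let $Z=\operatorname{diag}(e^{2\pi in/N})$, which shifts the momentum by one unit, and put $W(t)=U(t)^\dagger ZU(t)Z^\dagger$. Then $\|\dot W\|=\|[H,Z]\|$. By the Schur test, this is at most $2\pi/N$ times the integrand in Eq. (12). On the other hand, $W(0)=1$, and $W(T)$ has an eigenvector $\psi$ with eigenvalue $e^{\pm2\pi iv/N}$. The curve $W(t)\psi$ on the unit sphere therefore has length at least $2\pi v/N$, which proves Eq. (12).

Consequently, hopping of bounded range and strength with a bounded period is possible only for $N=O(\gamma^2)$. Larger generators do lower the required velocity. Whenever $N\mid\gamma^2-2$, the band $E_k=k$ is invariant, and it moves each particle by just one site per period.

## VII. Summary

In this paper, we have related the existence of a Poincaré crystal to the prime factors of its length. The fixed points of a suitable boost form a shorter crystal, and counting them forces the inert primes of each index greater than one to occur in pairs. An explicit construction supplies the converse for a large class of lengths. For $\gamma=2$, these arguments explain every entry and every gap in the earlier computer table.

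For every integer generator, the number of admissible lengths up to $X$ is asymptotic to $C_\gamma X/\sqrt{\log X}$. The maximal group velocity of a crystal is at least $\sqrt{N+1}-\gamma$.

We have not found a closed criterion for every core. The undecided cores contain twins, or have a factor $s$ outside the cases treated in Secs. III and IV. The example $\gamma=N=21$ shows that some of them are admissible. Classifying them would make the series for $C_\gamma$ fully explicit.

## Appendix A: Cyclic lengths

The following is a special case of the uniform distribution of recurrences [8]. We include a direct proof.

Let $s'$ be odd with all its prime factors dividing $D$, and assume $D\not\equiv6\pmod9$ if $9\mid s'$. We claim that $s'\mid\zeta(n)$ if and only if $s'\mid n$. The binomial theorem gives

$$\zeta(n)=n\gamma^{n-1}+\sum_{i\ge1}\frac{n}{2i+1}\binom{n-1}{2i}\gamma^{n-2i-1}D^i.$$

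For $p\mid s'$, the $i$th term of the sum has valuation at least $\nu_p(n)+i-\nu_p(2i+1)$. This exceeds $\nu_p(n)$ unless $p=3$ and $i=1$. In that case, the first two terms combine to $n\gamma^{n-3}[\gamma^2+\binom{n-1}{2}D/3]$. The bracket is prime to $3$ if $D\not\equiv6\pmod9$. Thus $\nu_p(\zeta(n))=\nu_p(n)$, except possibly when $p=3$ and $9\nmid s'$. There the congruence $\zeta(n)\equiv n\gamma^{n-1}\pmod3$ suffices. This proves the claim.

Eq. (2) now gives $\lambda^{2s'}\equiv1\pmod{2s'}$. We also have $\zeta(j)\equiv j\pmod2$ and

$$\zeta(j+2n)-\zeta(j)=2\gamma(j+n)\zeta(n),$$

where $\gamma(j+n)$ is prime to $D$. Two values of $\zeta$ can therefore agree modulo $2s'$ only if their arguments agree modulo $2s'$. So $2s'$ is cyclic.

If all prime factors of $s'$ divide $\gamma-1$, then $\lambda^{s'}+1$ has norm congruent to $4$ modulo each of them. It is invertible, so $\lambda^{s'}\equiv1\pmod{s'}$. Any two arguments can then be given the same parity by adding $s'$ to one of them. The same identity shows that $s'$ is cyclic.

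## Appendix B: The primes 2 and 3 for $\gamma=2$

### 1. Multiples of four

Suppose that $S$ is a band of length $N=2^\alpha N'$, with $\alpha\ge2$ and $N'$ odd. Let $o$ be the odd part of $\tau(N)$. Then the order of $g=\lambda^o$ is a power of two. Write $N'=N_0N_1$, where $N_0$ collects the prime powers belonging to the primes that divide $3\zeta(o)$.

Modulo each prime power $p^\beta$ in $N_0$, one of $\pm g$ equals $1$ plus a nilpotent element. Such elements form a $p$-group, so $g\equiv\pm1\pmod{p^\beta}$. Hence $g$ permutes the set $S'$ of the $2^\alpha N_1$ points whose momentum is divisible by $N_0$.

By Eq. (2), $g^2-1$ is twice an invertible element modulo $2^\alpha N_1$. A point of $S'$ fixed by $g^2$ thus has momentum $0$ or $N/2$. The number of such points is at most two and is divisible by four, so there are none. Every $g$-orbit in $S'$ therefore has a length $L\ge4$ that is a power of two.

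Define

$$\phi(x)=x+2\gcd(x,2^\alpha)\pmod{2^\alpha}.$$

The second term sums to zero over the residues of any fixed $2$-adic valuation, and it vanishes at $x=0$. So $\phi$ sums to $2^{\alpha-1}$ over all residues. Each residue occurs an odd number $N_1$ of times in $S'$, and therefore

$$\sum_{w\in S'}\phi(k(w))\equiv2^{\alpha-1}\pmod{2^\alpha}.$$

We obtain a contradiction by showing that each orbit contributes zero.

Since $\tau(2^\alpha)$ is a power of two and $o$ is odd, the orbit of $w$ is, modulo $2^\alpha$, a rearrangement of $\lambda^jw=y_j+x_j\sqrt3$ for $0\le j<L$. Dividing $w$ and the modulus by $2$ simply rescales $\phi$. We may thus assume that $\alpha\le2$ or $w\not\equiv0\pmod2$. If $\alpha\le2$, then $\lambda^2\equiv-1$, and the terms cancel in pairs $\phi(x)+\phi(-x)\equiv0$.

Now let $\alpha\ge3$ and $w\not\equiv0\pmod2$. The doubling formula $\zeta(2n)=2\gamma(n)\zeta(n)$ shows that $\zeta(n)$ is odd for odd $n$, and that $\nu_2(\zeta(n))=\nu_2(n)+1$ for even $n$. By Eq. (2), $w$ has period $2^{\alpha-1}$, so it suffices to take $L=2^{\alpha-1}$. Then $\lambda^L-1=2^\alpha\eta$, where $\eta$ has odd norm.

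Summing the recurrence $x_{j+1}-2x_j+x_{j-1}=2x_j$ over the integers $0\le j<L$ gives $2\sum_jx_j=k\big((\lambda^L-1)(\sqrt3-1)w\big)$. It follows that

$$\sum_jx_j\equiv2^{\alpha-1}(x_0+y_0)\pmod{2^\alpha}.$$

If $x_0$ and $y_0$ are both odd, all $x_j$ are odd, and the orbit contributes $2L\equiv0$.

Otherwise the parity of $x_j$ alternates, and we may take $x_0$ even and $y_0$ odd. The gcd terms of the odd $x_j$ add up to $2^{\alpha-1}$, which cancels $\sum_jx_j$. It remains to sum the gcd terms of the $2^{\alpha-2}$ even entries $x_{2i}$.

- If $x_0\equiv2\pmod4$, each of these terms equals $4$, and the sum vanishes.
- If $4\mid x_0$, then $y_j$ is odd for even $j$ and congruent to $2$ modulo $4$ for odd $j$. The identity $x_{2i}-x_{2i'}=2\zeta(i-i')\,y_{i+i'}$ gives $\nu_2(x_{2i}-x_{2i'})=\nu_2(i-i')+2$. So the even entries run once through the multiples of $4$, and the sum again vanishes.

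This completes the contradiction.

### 2. Odd multiples of three

Let $N=3^\beta r$ be admissible, with $\beta\ge1$ and $r$ squarefree and prime to $6$. Appendix A gives $\tau(3^\beta)\mid2\cdot3^\beta$. By Theorem 1(a), we may assume that $\tau(p)\mid2\cdot3^\beta$ for all $p\mid r$. This does not remove a factor $5$, since $\tau(5)=3$. Let $S$ be a band.

Apply Lemma 1 with $g=\lambda^{3^\beta}$, $\ell=2$ and $N_0=r_{3^\beta}$. Here $g-1$ is invertible modulo $3$, because $\gamma(3^\beta)\equiv-1\pmod3$. So $r_{3^\beta}$ is admissible.

The only prime dividing $\lambda^3-1=25+15\sqrt3$ is $5$. If $5\mid r$, descending further to $e=3$ would make $5$ admissible, contrary to Theorem 2. Hence $5\nmid r$. Descending to $e=1$ leaves a point of $S$ that vanishes modulo every factor of $N$, so $0\in S$.

Suppose that $\beta\ge2$. The orbits of $\lambda^2$ have lengths that are powers of three. The number of points of $S$ fixed by $\lambda^6$ is therefore a positive multiple of nine. Since $\lambda^6-1=30\sqrt3\,\lambda^3$, these points have the form $(N/9)(y+x\sqrt3)$, with $x,y\in\mathbb Z_9$ and $3\mid y$. So every value of $x$ occurs.

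For $x\equiv1\pmod3$, the boost $\lambda^2=7+4\sqrt3$ acts as $(y,x)\mapsto(y+3,\;x+y+6)$. The orbit of the point with $x=1$ thus contains a point with $y=3$. That point and its image have equal momenta and different energies, which is impossible in a band. Hence $\beta=1$.

## Appendix C: Proof of Eq. (11)

The letter $K$ denotes constants that depend only on $\gamma$ and may change from line to line. Give each inert prime the weight $\theta_p=(1+\log p)/p$.

The primes of rank $\rho$ divide $\zeta(\rho)\le(2\gamma)^\rho$, so there are at most $K\rho$ of them. The inert ones satisfy $p\equiv-1\pmod{2\rho}$, so the $i$th is at least $i\rho$. Their total weight is therefore at most

$$\sum_{i\le K\rho}\frac{1+\log(i\rho)}{i\rho}\le K\frac{(1+\log\rho)^2}{\rho}.$$

Fix $s$ and put $h=\tau(s)\le s^2$. A prime of index $j$ has rank $j\delta$ for some $\delta\mid h$. The total weight $\Sigma_j$ of the inert primes of index $j$ thus obeys

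$$\Sigma_j\le K\frac{(1+\log j)^2}{j}\,\Theta(h),\qquad\Theta(h)=\sum_{\delta\mid h}\frac{(1+\log\delta)^2}{\delta}\ge1.$$

If $su\in\mathcal B$, then $u$ contains an even number of primes of each index $j>1$. Using $\cosh x\le e^{x^2/2}$, we get

$$\sum_{u:\,su\in\mathcal B}\ \prod_{p\mid u}\theta_p\le e^{\Sigma_1}\prod_{j>1}\cosh\Sigma_j\le e^{K\Theta(h)^2}. \tag{13}$$

The pairing is essential here, since $\sum_j\Sigma_j^2$ converges while $\sum_j\Sigma_j$ does not.

To bound $\Theta(h)$ for large $s$, put $Y=\log(s^2)$ and $t=1/\log Y$. Since $(1+\log\delta)^2\le Kt^{-2}\delta^t$,

$$\Theta(h)\le Kt^{-2}\exp\Big(K\sum_{p\mid h}p^{t-1}\Big).$$

The primes $p\le Y$ have $p^t\le e$ and contribute at most $K\log\log Y$ to the sum. At most $Y$ larger primes divide $h$, and each contributes at most $e/Y$. Hence $\Theta(h)\le(\log Y)^K$, and the right-hand side of Eq. (13) is $s^{o(1)}$.

Finally, $1+\log(su)\le(1+\log s)\prod_{p\mid u}(1+\log p)$. The sum in Eq. (11) is therefore at most

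$$K\sum_ss^{-2/3}\le K\prod_{p\mid2D}\big(1-p^{-2/3}\big)^{-1}\prod_p\Big(1+\sum_{\alpha\ge2}p^{-2\alpha/3}\Big)<\infty.$$
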